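# Short proofs of recurrence and the power law for the Tree Builder Random Walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engländer, Iacobelli and Ribeiro proved two recurrence theorems and a power-law degree theorem for the Tree Builder Random Walk. We give short, self-contained proofs of all three, under weaker hypotheses. Recurrence follows from one exact drift identity. The power law follows from a crude mixing bound and the strong law for martingales. In a separate final section, a weighted form of the drift identity shows that the walk with leaf probabilities $\Theta(n^{-\gamma})$ is recurrent for every $\gamma>0$. This disproves the conjectured transience for $\gamma<1/2$.

## 1. Introduction

### The model

Let $T_0$ be a finite tree with a loop at its root $o$, and let $X_0$ be a vertex of $T_0$. Let $Z_1,Z_2,\dots$ be independent nonnegative integer random variables. At time $n\ge1$, attach $Z_n$ new leaves to $X_{n-1}$ to obtain $T_n$. Then, using fresh randomness, let $X_n$ be a uniform neighbour of $X_{n-1}$ in $T_n$.

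The loop may be counted once or twice in the degree of $o$; the proofs cover both conventions. Write $|T|$ for the number of vertices of $T$, write $\mathcal F_n$ for the history up to time $n$, and put
$$p_n=\mathbb P(Z_n\ge1),\qquad m_n=\mathbb E Z_n,\qquad S_n=\sum_{j\le n}p_j,\qquad M_n=\sum_{j\le n}m_j .$$

As in [1], the walk is *recurrent* if it almost surely visits every vertex of $T_0$ infinitely often, for every finite initial state and every shift $(Z_{r+n})_{n\ge1}$ of the sequence. By the Markov property, it then also visits every vertex created later infinitely often.

### Previous results

The model comes from [4, 5]. For $Z_n\sim\mathrm{Ber}(p)$ with fixed $p>0$, the walk is ballistic [4]. The three main theorems of Engländer, Iacobelli and Ribeiro [1] are as follows.

* **(A)** If all $m_n$ are finite, $p_n$ decreases to $0$, and $p_nM_n^2\to0$, then the walk is recurrent.
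* **(B)** If $Z_n\sim\mathrm{Ber}(n^{-\gamma})$ with $\gamma>1/2$, then the walk is recurrent.
* **(C)** If $Z_n\sim\mathrm{Ber}(p_n)$ with $p_n=\Theta(n^{-\gamma})$ and $2/3<\gamma\le1$, then the proportion of vertices of degree $d$ tends almost surely to $4/(d(d+1)(d+2))$.

In [1], (A) and (B) are proved through cover times. The proof of (B) must also bound the time spent on newly created vertices. It does so with renewal estimates, second moments of return times, and a recursion for degree tails. The proof of (C) colours the half-edges, proves a concentration bound for one colour, and applies a stochastic approximation theorem to the other.

Engländer, Iacobelli, Pete and Ribeiro [2] gave a second, more conceptual proof of (C). They show that almost surely all but finitely many growth steps occur after an optimal strong stationary time. This yields an eventual exact coupling with the Barabási–Albert tree, whose degree law [6] is then imported. Their coupling gives much more than (C). I know of no other proofs of (A)–(C).

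Transience for $\gamma<1/2$ is conjectured in [1, 2], and the range $\gamma\le1/2$ is recorded as open in [3].

### What is new

**Theorem 1.** *Suppose all $m_n$ are finite. The walk is recurrent if either*

*(a) $\liminf_n M_nS_n/n=0$, or*

*(b) $\sup_n p_nM_n^2<\infty$.*

Part (b) contains (A). Part (a) contains (B), where $M_n=S_n=o(\sqrt n)$.

**Theorem 2.** *Let $Z_n\sim\mathrm{Ber}(p_n)$, where $\sum p_n=\infty$ and $p_n=O(n^{-\gamma})$ for some $\gamma>2/3$. Then for every initial state and every $d\ge1$, almost surely,*
$$\frac{\#\{x\in T_n:\deg_{T_n}(x)=d\}}{|T_n|}\longrightarrow\frac4{d(d+1)(d+2)} .$$

This contains (C). Two observations make the proofs short.

1. On a tree, attaching a leaf at $x$ raises the expected hitting time of $v$ from $x$ by exactly $2\operatorname{dist}(x,v)$. This hitting time therefore has an explicit drift while the tree grows. No cover times, time windows, couplings or degree estimates are needed.
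2. The idea that the walk mixes between growth times is from [1]. For the degree law, however, it suffices that the mixing error tends to zero, at any rate. Exceptional growth steps need not be tracked, as in [1], or shown to be finite in number, as in [2].

We use only textbook tools: the Borel–Cantelli lemmas, strong laws, optional stopping and the spectral theorem for symmetric matrices. No result about this model, mixing times or preferential attachment is assumed.

Sections 2 and 3 contain the complete proofs of Theorems 1 and 2. Section 4, which they do not need, proves the following extension.

**Theorem 3.** *Let $Z_n\sim\mathrm{Ber}(p_n)$ with $p_n=\Theta(n^{-\gamma})$ and $0<\gamma\le1$. Then $\operatorname{diam}T_n=O(\log n)$, both almost surely and in expectation, and the walk is recurrent. If $\gamma>1/2$, the conclusion of Theorem 2 holds.*

This refutes the conjectured transience for $\gamma<1/2$, and also the polynomial diameter predicted for that range in [2]. It confirms the degree law expected in [2] for $1/2<\gamma\le2/3$. We do not determine the degree law for $\gamma\le1/2$, and we do not revisit the supplementary example and transience criterion at the end of [1].

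## 2. Recurrence

Fix a vertex $v$ of a finite tree $T$ and write $|x|=\operatorname{dist}(v,x)$. Let $g(x,y)$ be the number of edges common to the paths from $v$ to $x$ and from $v$ to $y$. These quantities do not change when leaves are added.

The function $g(\cdot,y)$ increases by one along each edge of the path from $v$ to $y$, and is constant across every other edge. Hence
$$\sum_{z\sim x}\bigl(g(z,y)-g(x,y)\bigr)=\mathbf 1\{x=v\}-\mathbf 1\{x=y\}.\tag{1}$$
Define
$$H_T(x)=\sum_{y\in T}\deg_T(y)\,g(x,y)\ \ge0 .$$
This is the classical formula for the expected hitting time of $v$ from $x$ (cf. [8]). We use it as a Lyapunov function in the manner of Foster [7], and need only two facts.

* **A step lowers $H$ by one on average.** By (1), for $x\ne v$ the average of $H_T$ over the neighbours of $x$ is $H_T(x)-1$.
* **A new leaf at $x$ raises $H_T(x)$ by $2|x|$.** The degree of $x$ increases by one, the new leaf $y$ has degree one, and $g(x,x)=g(x,y)=|x|$.

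Now take $v\in T_0$, and let $\eta=\inf\{n\ge0:X_n=v\}$ and $Y_n=H_{T_n}(X_n)$. Each $Y_n$ is integrable, since $Y_n\le2|T_n|(|X_0|+n)$. The two facts give
$$\mathbb E[Y_{j+1}-Y_j\mid\mathcal F_j]=2m_{j+1}|X_j|-1\qquad\text{on }\{\eta>j\}.$$
Multiply by $\mathbf 1\{\eta>j\}$, sum over $j<n$ and take expectations. Since $Y_{\eta\wedge n}\ge0$ and $|X_j|\le\operatorname{diam}T_n$, we get
$$n\,\mathbb P(\eta=\infty)\ \le\ \mathbb E[\eta\wedge n]\ \le\ Y_0+2M_n\,\mathbb E[\operatorname{diam}T_n].\tag{2}$$

**Proof of Theorem 1.** If $\sum p_n<\infty$, the tree almost surely stops growing. Conditionally on $(Z_n)$, the walk is then eventually a simple random walk on a finite connected graph, so it is recurrent. Assume from now on that $S_n\to\infty$.

Suppose (a) holds. Each growth step raises the diameter by at most two, so
$$\mathbb E[\operatorname{diam}T_n]\le\operatorname{diam}T_0+2S_n=O(S_n).$$
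Dividing (2) by $n$ and taking the lower limit gives $\mathbb P(\eta=\infty)=0$. This holds for every finite initial state, and condition (a) is preserved by shifts. By the Markov property, the walk therefore almost surely visits $v$ after any given time. This is recurrence.

Finally, suppose (b) holds and (a) fails. Then for some $\varepsilon>0$ and all large $n$,
$$M_n^2\ge M_nS_n\ge\varepsilon n .$$
By (b), $p_n=O(1/n)$. So $S_n=O(\log n)$, and hence $1/M_n=O((\log n)/n)$. By (b) again, $p_n=O((\log n)^2/n^2)$. This contradicts $S_n\to\infty$. ∎

## 3. The degree distribution

We need two classical facts, and include their proofs. The first is the path bound on eigenvalues (cf. [9, 10]).

For a finite tree $T$ with a loop at $o$, let $K$ be the transition matrix of simple random walk. Let $\pi_T$ be the probability measure proportional to the degrees, and put $\ell(T)=1+\operatorname{diam}T\le|T|$.

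**Lemma 4.** *For every vertex $x$, set of vertices $A$ and integer $t\ge0$,*
$$|K^t(x,A)-\pi_T(A)|\le\sqrt{2|T|}\,\exp\Bigl(-\frac t{2|T|\ell(T)}\Bigr).$$

*Proof.* The matrix $K$ is self-adjoint for the inner product with norm $\|f\|^2=\sum_x\deg(x)f(x)^2$. Let $Kf=\lambda f$, with $f\neq0$ orthogonal to the constants. Normalize so that $f(u)=\max|f|=1$ for some $u$. Then $\|f\|^2\le2|T|$. Choose $\sigma\in\{1,-1\}$ with $\sigma\lambda=|\lambda|$. Expanding the squares gives
$$(1-|\lambda|)\|f\|^2=\frac12\sum_x\sum_{y\sim x}\bigl(f(x)-\sigma f(y)\bigr)^2.\tag{3}$$

If $\sigma=1$, take the path from $u$ to a vertex where $f\le0$. The sum of $|f(x)-f(y)|$ over its edges is at least $1$.

If $\sigma=-1$, take the path from $u$ to $o$. By alternating telescoping, $|f(o)|$ plus the sum of $|f(x)+f(y)|$ over its edges is at least $1$. In this case the loop contributes at least $f(o)^2$ to (3).

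Either sum has at most $\ell(T)$ terms. By Cauchy–Schwarz, the right side of (3) is at least $1/\ell(T)$, so $|\lambda|\le1-1/(2|T|\ell(T))$.

Now expand $\varphi=\mathbf 1_A-\pi_T(A)$ in eigenfunctions orthogonal to the constants, and use $|K^t\varphi(x)|\le\|K^t\varphi\|$ and $\|\varphi\|^2\le2|T|$. ∎

**Lemma 5** (Mercer [11]). *Let $r\ge0$, let $(a_k)$ be real numbers, and put $A_k=a_0+\dots+a_{k-1}$. If $a_k+rA_k/k\to b$, then $a_k\to b/(1+r)$.*

*Proof.* Subtracting $b/(1+r)$ from every $a_k$, we may assume $b=0$. Then $A_{k+1}=(1-r/k)A_k+o(1)$, so $|A_{k+1}|\le|A_k|+o(1)$. Hence $A_k=o(k)$, and so $a_k\to0$. ∎

**Proof of Theorem 2.** Decreasing $\gamma$ if necessary, assume $p_n\le Cn^{-\gamma}$ with $2/3<\gamma<1$. The strong law for independent indicators gives $|T_n|\sim S_n$ almost surely. So the tree grows forever, and $|T_n|=O(n^{1-\gamma})$.

Let $\tau_0=0$ and let $\tau_1<\tau_2<\cdots$ be the growth times. Put $G_k=T_{\tau_k}$ and $\mathcal G_k=\mathcal F_{\tau_k}$. Let $U_k$ be the vertex of $G_k$ that receives the next leaf.

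*Step 1: attachment is asymptotically preferential.* We show that, almost surely,
$$\varepsilon_k:=\max_{A\subseteq G_k}\bigl|\mathbb P(U_k\in A\mid\mathcal G_k)-\pi_{G_k}(A)\bigr|\longrightarrow0 .$$

Let $k\ge1$, condition on $\mathcal G_k$, and write $n=\tau_k$ and $t=\tau_{k+1}-n-1$. The variables $Z_j$ are independent of the randomness used for the steps. So, given also $t$, the vertex $U_k$ is the position of a simple random walk on $T_n$ after $t$ steps from $X_n$.

For any integer $s\ge1$, the event $\{t<s\}$ has conditional probability at most $p_{n+1}+\dots+p_{n+s}\le Csn^{-\gamma}$. By Lemma 4,
$$\varepsilon_k\le Csn^{-\gamma}+\sqrt{2|T_n|}\,\exp\Bigl(-\frac s{2|T_n|\ell(T_n)}\Bigr).\tag{4}$$
Take $s=\lceil n^{2/3}\rceil$. Since $|T_n|\ell(T_n)\le|T_n|^2=O(n^{2-2\gamma})$ and $2-2\gamma<2/3<\gamma$, both terms tend to zero.

*Step 2: counting.* Let $a_k(d)$ and $b_k(d)$ be the proportions of vertices of $G_k$ with degree exactly $d$ and at least $d$, respectively. Fix $d\ge1$.

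From $G_k$ to $G_{k+1}$, the number of vertices of degree at least $d+1$ increases by exactly
$$\xi_k=\mathbf 1\{\deg_{G_k}(U_k)=d\}.$$
The degrees of $G_k$ sum to $2|G_k|+O(1)$, so Step 1 gives
$$\mathbb E[\xi_k\mid\mathcal G_k]=\tfrac d2\,a_k(d)+o(1).$$
By the strong law for bounded martingale differences, $\sum_{j<k}(\xi_j-\mathbb E[\xi_j\mid\mathcal G_j])=o(k)$ almost surely. Since $|G_k|=|T_0|+k$, it follows that almost surely
$$b_k(d)-a_k(d)=b_k(d+1)=\frac d{2k}\sum_{j<k}a_j(d)+o(1).\tag{5}$$

Suppose $b_k(d)\to2/(d(d+1))$. This is true for $d=1$, because $b_k(1)=1$. Then (5) and Lemma 5 with $r=d/2$ give
$$a_k(d)\to\frac4{d(d+1)(d+2)},\qquad b_k(d+1)=b_k(d)-a_k(d)\to\frac2{(d+1)(d+2)} .$$
By induction, these limits hold for every $d$. Since $T_n=G_k$ for $\tau_k\le n<\tau_{k+1}$, the theorem follows. ∎

This completes the proofs of (A), (B) and (C).

## 4. Extension: recurrence for every $\gamma>0$

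So far we have bounded the diameter only by counting growth steps. To do better, we insert the weights $2^{|y|}$ into $H$. Exponential weights are a standard device for bounding heights of random trees.

**Proof of Theorem 3.** Choose $C>0$ and $c\in(0,1]$ such that $q_j=Cj^{-\gamma}$ satisfies $cq_j\le p_{j+1}\le q_j$ for all large $j$. Put
$$\theta=c/24,\qquad L=\lceil5\theta^{-1}\log_2n\rceil .$$
Take $n$ so large that these bounds hold for $j\ge n$, that $6q_nL\le1$, and that $n>|T_0|$. We first prove
$$\mathbb P\bigl(\operatorname{diam}T_{n^2}>\operatorname{diam}T_n+2L\bigr)\le4n^{-2}.\tag{6}$$

*A supermartingale.* Condition on $\mathcal F_n$ and fix $v\in T_n$. Define $|x|$ and $g$ relative to $v$, as in Section 2. For $j\ge n$, let $B_j$ be the component of $v$ in $T_j$ after the edges of $T_n$ are deleted. Let $\rho$ be the first time $j\ge n$ at which $B_j$ contains a vertex $y$ with $|y|=L$. Define
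$$D_j=\deg_{T_j}(v),\qquad \Psi_j=\sum_{y\in B_j}\deg_{T_j}(y)\,2^{|y|}\bigl(1+6q_j\,g(X_j,y)\bigr),\qquad R_j=\frac{\Psi_j^{\theta}}{D_j}.$$
The term $y=v$ shows that $\Psi_j\ge D_j$. Also $B_n=\{v\}$, so $R_n=D_n^{\theta-1}\le1$.

We claim that $(R_{j\wedge\rho})_{j\ge n}$ is a supermartingale. Work on $\{j<\rho\}$, and write $x=X_j$, $q=q_j$, $D=D_j$ and $Z=Z_{j+1}$. Replacing $q_{j+1}$ by $q$ in $\Psi_{j+1}$ can only increase it, so we may do this when proving upper bounds.

*Case 1: $x\notin B_j$.* The set $B_j$ and the degrees of its vertices do not change. The next position is either $v$ or outside $B_j$. So $g(X_j,y)=g(X_{j+1},y)=0$ for all $y\in B_j$, and $R_{j+1}=R_j$.

*Case 2: $x\in B_j\setminus\{v\}$.* Since $|x|<L$, growth at $x$ adds
$$Z\,\bigl(2^{|x|}+2^{|x|+1}\bigr)(1+6q|x|)\le6Z\,2^{|x|}$$
to $\Psi$. By (1), the step that follows changes $\Psi$ by $-6q\,2^{|x|}$ on average. Since $\mathbb EZ\le q$, we get $\mathbb E[\Psi_{j+1}\mid\mathcal F_j]\le\Psi_j$. As $D_{j+1}=D$, Jensen's inequality gives $\mathbb E[R_{j+1}\mid\mathcal F_j]\le R_j$.

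*Case 3: $x=v$.* Here $g(v,\cdot)=0$. Growth changes $D$ to $D+Z$, and changes $\Psi_j$ to $\Psi_j+3Z\le\Psi_j(1+3Z/D)$. By (1), after the step each $g(X_{j+1},y)$ has mean at most $1/D$. By Jensen's inequality,
$$\mathbb E[R_{j+1}\mid\mathcal F_j,Z]\le R_j\,\frac{(1+3Z/D)^\theta}{1+Z/D}\,\Bigl(1+\frac{6q}D\Bigr)^\theta .$$
We use $(1+u)^\theta\le1+\theta u$ for $u\ge0$. The middle factor equals $1$ if $Z=0$. If $Z=1$, then since $3\theta\le1/2$ it is at most
$$\frac{1+1/(2D)}{1+1/D}=1-\frac1{2(D+1)}\le1-\frac1{4D}.$$
Since $\mathbb EZ\ge cq$ and $6\theta=c/4$,
$$\mathbb E[R_{j+1}\mid\mathcal F_j]\le R_j\Bigl(1-\frac{cq}{4D}\Bigr)\Bigl(1+\frac{cq}{4D}\Bigr)\le R_j .$$
This proves the claim.

*The diameter.* On $\{\rho\le n^2\}$ we have $\Psi_\rho^\theta\ge2^{\theta L}\ge n^5$ and $D_\rho\le2n^2$, so $R_\rho\ge n^3/2$. Optional stopping gives
$$\mathbb P(\rho\le n^2\mid\mathcal F_n)\le2n^{-3}.$$
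There are at most $2n$ choices of $v$. So with probability at least $1-4n^{-2}$, every vertex of $T_{n^2}$ lies within distance $L$ of $T_n$. This proves (6).

The diameter grows by at most $n^2$ between times $n$ and $n^2$. Hence (6) also gives
$$\mathbb E[\operatorname{diam}T_{n^2}]\le\mathbb E[\operatorname{diam}T_n]+2L+4 .$$
Apply this and (6) along $n_i=2^{2^i}$, where $L=O(2^i)$. Summing over $i$ gives $\operatorname{diam}T_{n_i}=O(2^i)$ in expectation and, by Borel–Cantelli, almost surely. The diameter is nondecreasing and $\log n_{i+1}=2\log n_i$. Therefore $\operatorname{diam}T_n=O(\log n)$ in both senses.

*Recurrence.* Since $M_n\log n=o(n)$, inequality (2) now gives $\mathbb P(\eta=\infty)=0$ for every finite initial state and every $v\in T_0$. The hypothesis on $(p_n)$ is preserved by shifts, so recurrence follows from the Markov property as before.

*Degrees.* By Theorem 2, only $1/2<\gamma\le2/3$ remains. The derivation of (4) is still valid, and now $|T_n|\ell(T_n)=O(n^{1-\gamma}\log n)$ almost surely. Take $s=\lceil n^{1/2}\rceil$. Since $1-\gamma<1/2<\gamma$, we get $\varepsilon_k\to0$, and Step 2 of Section 3 applies unchanged. ∎

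## References

1. J. Engländer, G. Iacobelli, R. Ribeiro, *Recurrence, transience and degree distribution for the Tree Builder Random Walk*, Ann. Inst. Henri Poincaré Probab. Stat. 61 (2025), 2553–2578. arXiv:2110.00657.
2. J. Engländer, G. Iacobelli, G. Pete, R. Ribeiro, *Structural results for the Tree Builder Random Walk*, Ann. Appl. Probab. 35 (2025), 822–857. arXiv:2311.18734.
3. A. Blanc-Renaudie, C. Cazaux, G. Conchon-Kerjan, T. Lions, A. Singh, *A phase transition for the biased tree-builder random walk*, arXiv:2412.20852.
4. D. Figueiredo, G. Iacobelli, R. Oliveira, B. Reed, R. Ribeiro, *On a random walk that grows its own tree*, Electron. J. Probab. 26 (2021), paper no. 6.
5. G. Iacobelli, R. Ribeiro, G. Valle, L. Zuaznábar, *Tree builder random walk: recurrence, transience and ballisticity*, Bernoulli 28 (2022), no. 1. arXiv:1908.07616.
6. B. Bollobás, O. Riordan, J. Spencer, G. Tusnády, *The degree sequence of a scale-free random graph process*, Random Structures Algorithms 18 (2001), 279–290.
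7. F. G. Foster, *On the stochastic matrices associated with certain queuing processes*, Ann. Math. Statist. 24 (1953), 355–360.
8. J. W. Moon, *Random walks on random trees*, J. Austral. Math. Soc. 15 (1973), 42–53.
9. H. J. Landau, A. M. Odlyzko, *Bounds for eigenvalues of certain stochastic matrices*, Linear Algebra Appl. 38 (1981), 5–15.
10. P. Diaconis, D. Stroock, *Geometric bounds for eigenvalues of Markov chains*, Ann. Appl. Probab. 1 (1991), 36–61.
11. J. Mercer, *On the limits of real variants*, Proc. London Math. Soc. (2) 5 (1907), 206–224.
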